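\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\sy}[1]{{\overline{#1}}}
\newcommand{\vol}{\operatorname{vol}}

\title{Growth of the powers of a non-symmetric set in a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of a group. It need not be symmetric or contain the identity. Suppose that $|A^n|\le n^d|A|$ for one sufficiently large $n$. We show that, up to an error depending only on $d$, $\log|A^{mn}|$ is a piecewise linear function of $\log m$ with boundedly many pieces and bounded integer slopes. This proves a conjecture of Tao. It follows from a structure theorem: if $e\in A$ and $|A^{2k}|\le K|A^k|$ at one large scale $k$, then $A^{Cm}$ contains a translate of the ball $(A\cup A^{-1})^m$ for every $m\ge k$, where $C$ depends only on $K$. We also prove that $|A^m|\sim cm^D$ for every finite non-empty subset $A$ of a virtually nilpotent group.
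\end{abstract}

\section{Introduction}

The growth of a finitely generated group is usually measured with a symmetric generating set containing the identity. The powers of such a set are the balls of a metric, and much of the theory rests on this fact. By Gromov's theorem \cite{Gro}, polynomial growth forces the group to be virtually nilpotent. Pansu \cite{Pan} showed that the volume of a ball is then asymptotic to a multiple of an integer power of its radius.

Since the work of Breuillard, Green and Tao \cite{BGT}, it has been possible to start from a bound on a single large ball and to describe all larger balls, with constants that do not depend on the group. See \cite{BT,Tao,TT1}. This paper does the same when inverses are not allowed.

\subsection{The sets $A^m$}

For a finite non-empty subset $A$ of a group with identity $e$, set
$$A^m=\{a_1\cdots a_m: a_i\in A\},\qquad A^0=\{e\},\qquad \sy A=A\cup\{e\}\cup A^{-1}.$$
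The sequence $|A^m|$ is non-decreasing. Our basic hypothesis is that
\begin{equation}\label{hyp}
|A^n|\le n^d|A|
\end{equation}
for one integer $n$ which is large in terms of $d$. No bound on $|A|$ is assumed.

\begin{defin}
A \emph{$C$-profile} is a continuous piecewise linear function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$ and at most $C$ pieces, whose slopes are integers in $[0,C]$.
\end{defin}

Tao proved that (\ref{hyp}) governs the later growth of the symmetrized set.

\begin{theo}[{\cite[Theorem 1.9]{Tao}}]\label{th-Tao}
For each $d>0$ there are $n_0$ and $C$ with the following property. If {\em(\ref{hyp})} holds for some $n\ge n_0$, then there is a $C$-profile $f$ such that
$$\forall\,m\ge1,\qquad \bigl|\log|\sy A^{mn}|-\log|\sy A^{n}|-f(\log m)\bigr|\le C.$$
\end{theo}

After \cite[Example 1.11]{Tao}, he conjectured that the analogous statement holds for the sets $A^{mn}$ themselves.

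\subsection{The abelian case}

If the group is abelian, Khovanskii \cite{Kho} proved that $|A^m|$ is eventually a polynomial in $m$. This can take arbitrarily long. For $A=\{0,1,N\}\subset\mathbb Z$, the $m$-fold sumset has size of order $m^2$ when $m\le N$ and of order $mN$ afterwards. A description that is uniform in $A$ must therefore allow changes of slope. For abelian groups, Tao and Vu \cite{TV} compare the iterated sumsets, from inside and from outside, with translates of coset progressions.

In the abelian case the positive and negative letters of a word can be separated, and a common denominator for many words is found by taking products. Neither operation is available in a general group.

\subsection{The main result}

Our first theorem confirms Tao's conjecture.

\begin{theo}\label{th-main}
For each $d>0$ there are $n_0$ and $C$ with the following property. Let $A$ be a finite non-empty subset of a group, and assume that $|A^n|\le n^d|A|$ for some $n\ge n_0$. Then there is a $C$-profile $f$ such that
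$$\forall\,m\ge1,\qquad \bigl|\log|A^{mn}|-\log|A^{n}|-f(\log m)\bigr|\le C.$$
\end{theo}

In particular, $|A^{2m}|/|A^m|$ is bounded in terms of $d$ for all $m\ge n$. For symmetric sets containing $e$, this is a theorem of Breuillard and Tointon \cite{BT}. To our knowledge, even this consequence is new for general sets.

\begin{exa}\label{exa-H}
Write the Heisenberg group as $\mathbb Z^2\rtimes\langle t\rangle$, where $t(y,z)t^{-1}=(y,z+y)$. Let
$$A=\{(y,z)t: y\in\{0,1\},\ 0\le z\le N\}.$$
The product of the elements $(y_i,z_i)t$, $0\le i<m$, is $(\sum y_i,\sum z_i+\sum iy_i)t^m$. When $\sum y_i=j$, the sum $\sum iy_i$ takes $j(m-j)+1$ consecutive values. Hence
$$|A^m|=(m+1)(mN+1)+(m^3-m)/6.$$
The degree of growth is $2$ up to scale $N$ and $3$ afterwards. The obvious symmetrizations behave differently: at infinity, $|\sy A^m|$ has degree $4$ and $|(AA^{-1})^m|$ has degree $2$.
\end{exa}

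\subsection{Positive words and symmetric balls}

Theorem \ref{th-main} comes from a description of the sets $A^m$. Let $W_m$ be the set of all products $a_1^{\epsilon_1}\cdots a_j^{\epsilon_j}$ with $0\le j\le m$, $a_i\in A$, $\epsilon_i=\pm1$ and $\sum\epsilon_i=0$. Clearly $A^m\subset\sy A^m$, and $A^m\subset a^mW_{2m}$ for $a\in A$. Both inclusions can be reversed, up to a translation and a bounded change of scale.

\begin{theo}\label{th-struct}
For each $K\ge1$ there are integers $k_0$ and $C$ such that the following holds for every finite non-empty subset $A$ of a group and every $k\ge k_0$.
\begin{itemize}
\item[(i)] If $e\in A$ and $|A^{2k}|\le K|A^k|$, then for each $m\ge k$ there is an element $g$ with $g\sy A^m\subset A^{Cm}$.
\item[(ii)] If $|A^{3k}|\le K|A^k|$, then for each $m\ge k$ there is an element $g$ with $gW_m\subset A^{Cm}$.
\end{itemize}
\end{theo}

\begin{rem}
The set $\{e,a,b\}$ in the free group on $a,b$ shows that $k$ must be large in terms of $K$. A growth hypothesis is needed even in cyclic groups. Indeed, for every $j$, Haight \cite{Hai} found a subset of a finite cyclic group whose difference set is the whole group but whose $j$-fold sumset is not.
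\end{rem}

Section \ref{sec-cor} gives two further applications, to the persistence of a given degree of growth and to diameters of directed Cayley graphs.

\subsection{The behavior at infinity}

If $G$ is finitely generated and has a nilpotent subgroup $\Gamma$ of finite index, its degree of growth is
$$D(G)=\sum_j j\operatorname{rank}\bigl(\gamma_j(\Gamma)/\gamma_{j+1}(\Gamma)\bigr),$$
where $\gamma_j$ denotes the lower central series. Grigorchuk \cite{Gri} proved that a finitely generated cancellative semigroup of polynomial growth has a virtually nilpotent group of fractions, with the same degree of growth. For a fixed set $A$, we obtain an asymptotic formula which extends Pansu's.

\begin{theo}\label{th-limit}
Let $A$ be a finite non-empty set that generates a virtually nilpotent group $G$. Put $D(A)=D(G)-1$ if some homomorphism $G\to\mathbb Z$ equals $1$ on $A$, and $D(A)=D(G)$ otherwise. Then $|A^m|/m^{D(A)}$ converges to a limit in $(0,\infty)$.
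\end{theo}

Here $A$ is only required to generate $G$ as a group. In Example \ref{exa-H}, $D(A)=3$ and the limit is $1/6$.

\subsection{Background and method}

Parts of our approach resemble the work of Saloff-Coste and Zheng \cite{SZ} on long range random walks. They give each generator of a nilpotent group a budget, and give each commutator the product of the budgets of its letters. They show that a word which respects the budgets can be rewritten with a bounded number of blocks, at the cost of a constant factor. The rewriting is done in a free nilpotent group and then projected.

We need two one-sided statements of a similar kind. Theorem \ref{th-pos} uses the weighted coordinates of \cite{SZ} to make all elements of a ball positive by a single translation. Its constant depends on the number of generators. Proposition \ref{pro-blocks} rewrites a word with a bounded number of sign changes, and its constant does not depend on the number of generators. Section \ref{sec-trip} links the two. It reduces the problem to boundedly many generators, and it uses \cite{BGT} to produce the nilpotent structure. The appeal to \cite{BGT} is the only ineffective step in the proof of Theorem \ref{th-struct}.

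\section{Positive words in nilpotent groups}

This section collects the algebraic results. No growth hypothesis is made here.

\subsection{Weight systems and positive words}

Let $(s_1,\dots,s_p)$ be a tuple of group elements and let $\mathfrak w=(w_1,\dots,w_p)\in(0,\infty)^p$.

\begin{defin}
For $r\ge1$, let $Q(r)$ be the set of elements represented by a word in which, for each $i$, the letters $s_i^{\pm1}$ occur at most $r^{w_i}$ times in total. Let $P(r)$ be the set of elements represented by such a word without inverse letters.
\end{defin}

The sets $Q(r)$ are the balls studied in \cite{SZ}. The following theorem is proved in the last section.

\begin{theo}\label{th-pos}
Given $p$, $\ell$ and $\mathfrak w$, there is a constant $C$ with the following property. For every $p$-tuple in a nilpotent group of class at most $\ell$ and every $r\ge1$, there is an element $g$ such that
$$gQ(r)\subset P(Cr).$$
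\end{theo}

\begin{rem}
Thus the volume estimate for $Q(r)$ in \cite[Theorem 3.2]{SZ} also holds for $P(r)$. The applications below use equal weights.
\end{rem}

\subsection{Finite extensions}

We say that a group has \emph{type $(q,\ell)$} if it has a normal subgroup of index at most $q$ that is nilpotent of class at most $\ell$. Subgroups inherit this property.

We will use the following observation. Suppose that $E\ni e$ generates a group, and that $\Gamma$ is a normal subgroup of index at most $q$. Then
\begin{equation}\label{cosets}
\mbox{every coset of $\Gamma$ meets $E^q$.}
\end{equation}
Indeed, the images of the sets $E^i$ in the finite quotient increase strictly until they form a subsemigroup, which is then the whole quotient.

\begin{cor}\label{cor-pos}
Given $p,q,\ell$, there is an integer $C$ with the following property. Let $E$ be a subset of a group of type $(q,\ell)$, with $e\in E$ and $|E|\le p$. Then for each $j\ge1$ there is an element $g$ such that $g\sy E^j\subset E^{Cj}$.
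\end{cor}

\begin{proof}
We may assume that $E$ generates the group. Let $\Gamma$ be the nilpotent normal subgroup and put $E_0=E^{2q+1}\cap\Gamma$. For each coset $y$ of $\Gamma$, choose $\tau(y)\in y\cap E^q$, with $\tau(\Gamma)=e$. If $a\in E$ and $y'=ya$, then
$$\tau(y)a\tau(y')^{-1}=\bigl(\tau(y)a\tau(y'^{-1})\bigr)\bigl(\tau(y')\tau(y'^{-1})\bigr)^{-1}\in E_0E_0^{-1}.$$
Given a word $a_1^{\epsilon_1}\cdots a_j^{\epsilon_j}$ over $E$, let $y_i$ be the coset of its prefix of length $i$. The word equals
$$\Bigl(\prod_{i=1}^j\tau(y_{i-1})a_i^{\epsilon_i}\tau(y_i)^{-1}\Bigr)\tau(y_j).$$
Each factor in the product, or its inverse, has the form just considered. Hence $\sy E^j\subset\sy{E_0}^{2j}E^q$.

Now $e\in E_0$ and $|E_0|\le p^{2q+1}$. Theorem \ref{th-pos}, with all weights equal to $1$, gives $g\sy{E_0}^{2j}\subset E_0^{C'j}$ with $C'=C'(p,q,\ell)$. The result follows.
\end{proof}

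\subsection{Words with few sign changes}

By \cite[Theorem 2.10]{SZ}, each element of a ball is a product of boundedly many powers of generators. The bound must grow with the number of generators. This dependence disappears if the blocks are allowed to be arbitrary positive words.

\begin{pro}\label{pro-blocks}
Let $A\ni e$ be any subset of a group of type $(q,\ell)$. Let $k\ge1$ and $B=A^k$. Then
$$\sy A^k\subset\sy B^{C},\qquad C=2^{\ell+1}\bigl(1+q(\ell+1)\bigr).$$
\end{pro}

\begin{proof}
Let $\Gamma$ be the nilpotent normal subgroup, and let $\nu\le q$ be its index. For a group-valued sequence $\psi$ on $\mathbb Z$, set $\partial_h\psi(t)=\psi(t+h)\psi(t)^{-1}$ and $\partial=\partial_1$. We use the following theorem of Lazard and Leibman (\cite{Lei}, \cite[Section 6]{GT}). The sequences $\psi:\mathbb Z\to\Gamma$ for which every $\partial_{h_1}\cdots\partial_{h_j}\psi$ takes values in $\gamma_j(\Gamma)$ form a group under pointwise multiplication. This group contains the sequences $t\mapsto b^t$, $b\in\Gamma$.

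Let $g=a_1^{\epsilon_1}\cdots a_k^{\epsilon_k}$ with $a_i\in A$ and $\epsilon_i=\pm1$. Consider
$$\phi(t)=a_1^{\epsilon_1+\nu t}\cdots a_k^{\epsilon_k+\nu t}.$$
Then $\phi(0)=g$. For $1\le t\le\ell+1$ all exponents are non-negative, and $\phi(t)\in B^{1+q(\ell+1)}$.

Put $g_i=a_1^{\epsilon_1}\cdots a_i^{\epsilon_i}$ and $b_i=g_ia_i^\nu g_i^{-1}\in\Gamma$. Then $\phi(t)=b_1^t\cdots b_k^t\,g$. The last factor cancels in $\partial\phi$, so $\partial^{\ell+1}\phi\equiv e$. By definition,
$$\partial^j\phi(0)=\bigl(\partial^{j+1}\phi(0)\bigr)^{-1}\partial^j\phi(1),$$
and $\partial^j\phi(1)$ is a word of length $2^j$ in $\phi(1)^{\pm1},\dots,\phi(j+1)^{\pm1}$. Apply this identity for $j=\ell,\dots,0$. It expresses $\phi(0)$ as a word of length less than $2^{\ell+1}$ in $\phi(1)^{\pm1},\dots,\phi(\ell+1)^{\pm1}$.
\end{proof}

\section{Sets of small tripling}\label{sec-trip}

In this section we extract from a growth bound at one scale the data needed to apply Corollary \ref{cor-pos}. A quantity is called \emph{bounded} if it has an upper bound that depends only on $K$.

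A \emph{$K$-approximate group} is a finite symmetric set $U\ni e$ such that $U^2$ is covered by $K$ left translates of $U$. It satisfies $|U^j|\le K^{j-1}|U|$. We use the following known results, in which all sets are finite and non-empty.

\begin{itemize}
\item[(A)] (\cite[Section 3]{TaoP}) If $|B^3|\le K|B|$, then $|\sy B^4|/|B|$ is bounded, and $\sy B^3$ is a $K'$-approximate group with $K'$ bounded.
\item[(B)] (\cite[Theorem 4.6]{TaoP}) If $|B^2|\le K|B|$, then for some bounded $K'$ the set $B$ is covered by $K'$ left translates of a $K'$-approximate group $U$ with $|U|\le K'|B|$.
\item[(C)] (\cite[Theorem 1.6]{BGT}) Let $U$ be a $K$-approximate group in $G$. There are a subgroup $G_1\le G$ and a finite normal subgroup $H_1$ of $G_1$ such that boundedly many left cosets of $G_1$ cover $U$, the group $G_1/H_1$ is nilpotent of bounded class, and $H_1\subset U^4$.
\item[(D)] (\cite{Fre}) If $|Z^2|<\frac32|Z|$, then $H=Z^{-1}Z$ is a subgroup normalized by each element of $Z$, and $Z^2$ is a coset of $H$.
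\end{itemize}

\subsection{From doubling to tripling}

For symmetric sets, the next lemma is due to Tessera and Tointon \cite{TT2}.

\begin{lem}\label{lem-trip}
If $e\in A$, $|A^{2k}|\le K|A^k|$ and $k\ge k_0(K)$, then $|A^{3k}|/|A^k|$ is bounded.
\end{lem}

\begin{proof}
Apply (B) to $B=A^k$, with $K'$ an integer, and assume that $k\ge4K'$. Consider the left-invariant distance $\rho(g,h)=\inf\{r\ge0:g^{-1}h\in U^r\}$, which may be infinite. Partition $B$ into at most $K'$ sets of diameter at most $R=2$. As long as two parts are within distance $R$, merge them and replace $R$ by $3R$. At the end $R$ is bounded, and the condition $\rho(g,h)\le R$ defines an equivalence relation $\approx$ on $B$ with at most $K'$ classes.

For some $j<K'$, the sets $A^j$ and $A^{j+1}$ meet the same classes. We claim that every element of $A^i$, $j\le i\le k$, is equivalent to an element of $A^j$. Suppose that $g\in A^i$, $i<k$, and $g\approx x\in A^j$. For $a\in A$, left-invariance gives $ag\approx ax\in A^{j+1}$. The claim follows by induction.

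Let $X\subset A^j$ be a set of representatives of the classes, with $e\in X$. Then $A^{k-j}X\subset B\subset XU^R$. Iterating, we get $A^{3k}\subset A^{4(k-j)}X\subset XU^{4R}$, and $|XU^{4R}|/|B|$ is bounded.
\end{proof}

\subsection{Reduction to boundedly many generators}

The following lemma is of a type due to Sanders \cite{San} and to Croot and Sisask \cite{CS}. We do not need good constants, and we include a short proof.

\begin{lem}\label{lem-CS}
If $|B^3|\le K|B|$, there are $x\in B^3$ and $Y\subset B$ such that $|B|/|Y|$ is bounded and $xYY^{-1}\subset B^3$.
\end{lem}

\begin{proof}
The function $F=\mathbf 1_B*\mathbf 1_B*\mathbf 1_B$ has total mass $|B|^3$ and support $B^3$. So $F(x)\ge|B|^2/K$ for some $x$.

Define an operator $L$ from $\ell^2(B^2)$ to $\ell^2(B^3)$ by $L\varphi=|B|^{-1}\mathbf 1_B*\varphi$. Its norm is at most $1$, and the square of its Hilbert--Schmidt norm is $|B^2|/|B|\le K$. Let $\varepsilon=1/(4K)$. The right singular vectors with singular value greater than $\varepsilon$ span a space $\mathcal V$ of dimension at most $K/\varepsilon^2$. The unit ball of $\mathcal V$ is therefore a union of boundedly many sets of diameter at most $\varepsilon$.

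For $y\in B$, consider the unit vector $\varphi_y=|B|^{-1/2}\mathbf 1_{By}$. There is $Y\subset B$, with $|B|/|Y|$ bounded, such that the projections to $\mathcal V$ of the vectors $\varphi_y$, $y\in Y$, are within $\varepsilon$ of each other. Then $\|L\varphi_y-L\varphi_{y'}\|_2\le3\varepsilon$ for $y,y'\in Y$. Since $F(zy^{-1})=|B|^{3/2}(\mathbf 1_B*L\varphi_y)(z)$, the Cauchy--Schwarz inequality gives
$$|F(zy^{-1})-F(zy'^{-1})|\le3\varepsilon|B|^2<|B|^2/K$$
for every $z$. Taking $z=xy$, we find that $F(xyy'^{-1})>0$.
\end{proof}

\begin{pro}\label{pro-few}
If $e\in B$ and $|B^3|\le K|B|$, there is a set $E$ of bounded size, with $e\in E\subset B$, such that
$$\forall\,j\ge1,\qquad\sy B^j\subset\sy E^{3j+3}B^3.$$
\end{pro}

\begin{proof}
Take $x,Y$ from Lemma \ref{lem-CS} and put $V=YY^{-1}$, so that $e\in V\subset\sy B^2$. We use Ruzsa's covering argument. Let $X\subset\sy B^3$ be maximal such that the sets $\xi Y$, $\xi\in X$, are disjoint. Then $|X|\le|\sy B^4|/|Y|$ is bounded by (A), and $\sy B^3\subset XV$ by maximality. In particular $V\sy B\subset XV$. By induction,
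$$\sy B^j\subset V\sy B^j\subset X^jV\subset X^jx^{-1}B^3.$$
It remains to choose $E\subset B$ of bounded size, containing $e$, such that $X\cup\{x\}\subset\sy E^3$.
\end{proof}

\subsection{The finite kernel}

The finite subgroup given by (C) may be large, and it is described by words that involve inverses. We replace it by one which has a whole coset made of positive words.

\begin{pro}\label{pro-kernel}
Let $A\ni e$ be a finite generating set of $G$ and let $B=A^k$. Assume that $|B^3|\le K|B|$ and $k\ge k_0(K)$. Then there are a finite normal subgroup $H$ of $G$, an element $v$, and bounded integers $q,\ell,C$ such that $G/H$ has type $(q,\ell)$ and $vH\subset B^C$.
\end{pro}

\begin{proof}
Apply (C) to $U=\sy B^3$. Say that $I$ left cosets of $G_1$ cover $U$ and that $G_1/H_1$ has class at most $\ell_0$. We may assume that $k\ge I$. The sets $A^jG_1$, $0\le j\le k$, increase, and each consists of at most $I$ cosets. Hence $A^{j+1}G_1=A^jG_1$ for some $j<k$. Each element of $A$ permutes this finite set of cosets, so $G$ does too. Thus $[G:G_1]\le I$.

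Let $G_0$ be the intersection of the conjugates of $G_1$. It is normal and has index at most $I!$. The subgroup $H_0=\gamma_{\ell_0+1}(G_0)$ is normal in $G$, and $H_0\subset H_1\subset\sy B^{12}$. Set
$$M(r)=\max_{g\in G}|B^r\cap gH_0|.$$
By Proposition \ref{pro-few}, boundedly many left translates of $B^3$ cover $H_0$. So $|H_0|/M(3)$ is bounded. The function $M$ is non-decreasing and at most $|H_0|$. Hence there is a bounded $r\ge3$ such that $M(5r)<\frac32M(r)$.

Choose $Z=B^r\cap gH_0$ with $|Z|=M(r)$. Since $Z^2\subset B^{2r}\cap g^2H_0$, we have $|Z^2|<\frac32|Z|$. By (D), $H=Z^{-1}Z$ is a subgroup of $H_0$, and
$$Z^2=vH=Hv\subset B^{2r}$$
for some $v$. As $|H|\ge M(r)$, the index $[H_0:H]$ is bounded.

We claim that $H$ is normal in $G$. For $b\in B$, the set $Z^2bZ^2=vHbHv$ lies in $B^{5r}$ and in a single coset of $H_0$. Therefore
$$|HbH|\le M(5r)<\tfrac32|H|.$$
Since $HbH$ is a union of left cosets of $H$, it equals $bH$. Thus $b$ normalizes $H$, and the claim follows because $B$ generates $G$.

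Finally, let $G_2$ consist of the elements of $G_0$ that act trivially by conjugation on $H_0/H$. It contains $H$ and is normal in $G$. Its index is bounded because $H_0/H$ has bounded order. We have $\gamma_{\ell_0+1}(G_2)\subset H_0$, and hence $\gamma_{\ell_0+2}(G_2)\subset H$. So $G_2/H$ is nilpotent of class at most $\ell_0+1$.
\end{proof}

\section{Volume estimates}

We now prove Theorems \ref{th-struct} and \ref{th-main}. Sets that do not contain the identity are handled by recording the length of a word. For $A\subset G$, put
$$\widehat A=(A\times\{1\})\cup\{(e,0)\}\subset G\times\mathbb Z,\qquad\Sigma=\widehat A\cup\widehat A^{-1}.$$
Then $\widehat A^m=\bigcup_{j=0}^mA^j\times\{j\}$. In particular,
\begin{equation}\label{hat}
|\widehat A^m|=\sum_{j=0}^m|A^j|\le(m+1)|A^m|,\qquad|\widehat A^{2m}|\ge m|A^m|.
\end{equation}

\subsection{Proof of Theorem \ref{th-struct}}

\begin{proof}[Proof of (i)]
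Let $G=\langle A\rangle$ and $B=A^k$. By Lemma \ref{lem-trip}, $|B^3|/|B|$ is bounded. Take $E$ from Proposition \ref{pro-few}, and take $H,v$ from Proposition \ref{pro-kernel}, with $vH\subset B^{C_0}$. All constants below depend only on $K$.

Let $m\ge k$ and $j=\lceil m/k\rceil\le2m/k$. Proposition \ref{pro-blocks}, applied in $G/H$, and Proposition \ref{pro-few} give
$$\sy A^m\subset\sy B^{C_1j}H\subset\sy E^{3C_1j+3}B^3H.$$
Corollary \ref{cor-pos}, applied in $G/H$, gives $g\in G$ with $g\sy E^{3C_1j+3}\subset E^{C_2j}H$. Since $H$ is normal,
$$vg\sy A^m\subset vH\,E^{C_2j}B^3\subset B^{C_0+C_2j+3}\subset A^{Cm},$$
as required.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $k'=\lfloor3k/2\rfloor$. Then
$$|\widehat A^{2k'}|\le(3k+1)K|A^k|\quad\mbox{and}\quad|\widehat A^{k'}|\ge(k/2)|A^k|.$$
So (i) applies to $\widehat A$ at scale $k'$, with $8K$ in place of $K$. For $m\ge k$ it gives $(g,j)\Sigma^{2m}\subset\widehat A^{2Cm}$, where necessarily $0\le j\le2Cm$. Since $W_m\times\{0\}\subset\Sigma^{2m}$, we obtain $gW_m\subset A^j$. Hence $a^{2Cm-j}gW_m\subset A^{2Cm}$ for any $a\in A$.
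\end{proof}

\subsection{Proof of Theorem \ref{th-main}}

In this subsection, $n_0$ and all constants depend only on $d$.

\begin{pro}\label{pro-comp}
Assume that $e\in A$ and that {\em(\ref{hyp})} holds with $n\ge n_0$. Then, for every $m\ge n$, the set $A^m$ contains a translate of $\sy A^{\lfloor m/C\rfloor}$, and $|\sy A^{2m}|\le C|A^m|$.
\end{pro}

\begin{proof}
For large $n$, there are at least $\frac15\log_2n$ integers $k\le n^{1/2}$ of the form $2^i\lceil n^{1/4}\rceil$, $i\ge0$. The product of the corresponding ratios $|A^{2k}|/|A^k|$ is at most $n^d$. So one ratio is at most $2^{5d}$. Put $n_1=\lceil n^{1/2}\rceil$. By Theorem \ref{th-struct}(i), $A^{C_0r}$ contains a translate of $\sy A^r$ for every $r\ge n_1$.

We also have $|A^{n_1}|\le n_1^{2d}|A|$, so Theorem \ref{th-Tao} applies at scale $n_1$. For $r\ge n_1$ and $j=\lfloor r/n_1\rfloor$, it gives
$$|\sy A^{2r}|\le|\sy A^{4jn_1}|\le C_1|\sy A^{jn_1}|\le C_1|\sy A^r|.$$
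Let $m\ge n$ and $r=\lfloor m/C_0\rfloor$. If $n_0$ is large, then $r\ge n_1$ and $2m\le4C_0r$. Thus $A^m$ contains a translate of $\sy A^r$, and $|\sy A^{2m}|\le C_2|\sy A^r|\le C_2|A^m|$.
\end{proof}

\begin{theo}\label{th-comp}
Let $A$ be any finite non-empty set satisfying {\em(\ref{hyp})} with $n\ge n_0$. Then
$$\forall\,m\ge n,\qquad C^{-1}|\Sigma^m|\le m|A^m|\le C|\Sigma^m|.$$
\end{theo}

\begin{proof}
By (\ref{hat}), $|\widehat A^n|\le n^{d+2}|\widehat A|$. Proposition \ref{pro-comp} gives $|\Sigma^{2m}|\le C'|\widehat A^m|$ for $m\ge n$. Using (\ref{hat}) again, we get
$$m|A^m|\le|\Sigma^{2m}|\le C'|\Sigma^m|\quad\mbox{and}\quad|\Sigma^m|\le C'|\widehat A^m|\le2C'm|A^m|.$$
These are the desired inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $\widehat f$ be the profile given by Theorem \ref{th-Tao} for $\widehat A$ at scale $n$, with $d+2$ in place of $d$. Put $f_1(x)=\widehat f(x)-x$. By Theorem \ref{th-comp},
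\begin{equation}\label{f1}
\forall\,m\ge1,\qquad\bigl|\log|A^{mn}|-\log|A^n|-f_1(\log m)\bigr|\le C_1.
\end{equation}
The function $f_1$ may have pieces of slope $-1$, so we set $f(x)=\max_{[0,x]}f_1$. On each linear piece of $f_1$, the function $f$ is the maximum of $f_1$ and a constant. Hence $f$ is a $C_2$-profile.

Let $0\le y\le\log m$ and $m'=\lfloor e^y\rfloor$. Then $m'\le m$ and $|y-\log m'|\le\log2$. Since $|A^{m'n}|\le|A^{mn}|$ and $f_1$ has bounded slopes, (\ref{f1}) gives $f_1(y)\le f_1(\log m)+C_3$. Therefore $0\le f(\log m)-f_1(\log m)\le C_3$, and the theorem follows from (\ref{f1}).
\end{proof}

\subsection{Two corollaries}\label{sec-cor}

Tessera and Tointon \cite{TT1} proved the following statement for symmetric sets containing $e$, confirming a conjecture of Benjamini. Theorem \ref{th-comp} removes both restrictions.

\begin{cor}
Given $M,D>0$, there are $n_0$ and $C$ with the following property. If $A$ is a finite non-empty subset of a group and $|A^n|\le Mn^D$ for some $n\ge n_0$, then $|A^m|\le Cm^D$ for all $m\ge n$.
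\end{cor}

\begin{proof}
If $n\ge M$, then (\ref{hyp}) holds with $d=D+1$. Theorem \ref{th-comp} gives $|\Sigma^n|\le C_1Mn^{D+1}$. By the symmetric case, $|\Sigma^m|\le C_2m^{D+1}$ for $m\ge n$. Now apply Theorem \ref{th-comp} again.
\end{proof}

Let $A$ generate a finite group $G$, and let $\Delta$ be the diameter of the undirected Cayley graph. Babai \cite{Bab} showed that the directed diameter is $O(\Delta^2\log^3|G|)$. In the large diameter regime studied in \cite{BT}, the two diameters are comparable.

\begin{cor}
If $\Delta\ge(|G|/|A|)^\varepsilon$ for some $\varepsilon>0$, then every element of $G$ is a product of at most $C(\varepsilon)\Delta$ elements of $A$.
\end{cor}

\begin{proof}
We may add $e$ to $A$. Condition (\ref{hyp}) holds with $d=1/\varepsilon$ and $n=\max\{\Delta,n_0(d)\}$. By Proposition \ref{pro-comp}, $A^{Cn}$ contains a translate of $\sy A^n=G$.
\end{proof}

\section{Limit shapes and asymptotic volume}

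This section contains the proof of Theorem \ref{th-limit}. The rescaling method is Pansu's. Convergence of the rescaled sets only gives an upper bound on their size, because $A^m$ might miss many points of the region it spans. Corollary \ref{cor-pos} supplies the matching lower bound.

\subsection{Convergence of the rescaled sets}

Assume for now that $e\in A$ and that $G$ is infinite. Let $\Gamma$ be a torsion free nilpotent normal subgroup of finite index $q$. It is a lattice in a simply connected nilpotent Lie group, which we identify with its Lie algebra $\mathfrak n$. Choose subspaces $V_i$ with $\gamma_i(\mathfrak n)=V_i\oplus\gamma_{i+1}(\mathfrak n)$, and a Euclidean norm on $\mathfrak n$. For $x=\sum x_i$ with $x_i\in V_i$, set
$$\delta_tx=\sum t^ix_i,\qquad\pi(x)=x_1,\qquad|x|=\max_i\|x_i\|^{1/i}.$$
Let $\vol$ be the Lebesgue measure for which $\Gamma$ has covolume $1$, and let $D=D(G)$. We use the following classical facts \cite{Gui,Pan,Bre}.

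\begin{itemize}
\item[(L1)] The group laws $x*_my=\delta_{1/m}(\delta_mx\cdot\delta_my)$ converge, uniformly on compact sets, to a polynomial group law $*$ for which each $\delta_t$ is an automorphism. For all these laws, the inverse of $x$ is $-x$ and $\pi$ is a homomorphism to $(V_1,+)$.
\item[(L2)] There is $C$ such that the $\sy A$-length of each $\gamma\in\Gamma$ lies between $C^{-1}|\gamma|-C$ and $C|\gamma|+C$. Also, $|y_1*\dots*y_j|\le C\sum|y_i|$ for all $j$ and all $y_i\in\mathfrak n$.
\item[(L3)] For $\varphi$ continuous with compact support, $m^{-D}\sum_{\gamma\in\Gamma}\varphi(\delta_{1/m}\gamma)\to\int\varphi\,d\vol$.
\end{itemize}

\begin{lem}\label{lem-shape}
The sets $\Omega_m=\delta_{1/m}(A^m\cap\Gamma)$ converge to a compact set $\Omega$ in the Euclidean Hausdorff distance $d_H$.
\end{lem}

\begin{proof}
By (L2), all the sets $\Omega_m$ lie in one compact set. The sets $L_m=\pi(A^m\cap\Gamma)$ increase and satisfy $L_m+L_n\subset L_{m+n}$. Let $\Pi$ be the closure of $\bigcup_nL_n/n$. If $x\in L_n$, then $\lfloor m/n\rfloor x/m$ belongs to $L_m/m$ and tends to $x/n$. By compactness, $\pi(\Omega_m)=L_m/m$ converges to $\Pi$.

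For a set $X\subset\mathfrak n$, write
$$\Phi_j(X)=\{\delta_{1/j}y_1*\dots*\delta_{1/j}y_j:y_i\in X\}.$$
Fix $j$ and put $n=\lfloor m/j\rfloor$. We claim that
\begin{equation}\label{split}
d_H(\Omega_m,\Phi_j(\Omega_n))\to0\quad\mbox{as }m\to\infty.
\end{equation}
In one direction, $(A^n\cap\Gamma)^j\subset A^m\cap\Gamma$. In the other, write $\gamma\in A^m\cap\Gamma$ as $u_1\cdots u_ju'$, with $u_i\in A^{n-2q}$ and $u'\in A^{j(2q+1)}$. By (\ref{cosets}), choose $\tau_i,\tau_i'\in A^q$ in the cosets of $u_1\cdots u_i$ and of its inverse, with $\tau_0=e$. Then $g_i=\tau_{i-1}u_i\tau_i'$ belongs to $A^n\cap\Gamma$, and
$$\gamma=g_1b_1\cdots g_jb_j,\qquad b_i=(\tau_i\tau_i')^{-1}\ \ (i<j),\qquad b_j=(\tau_j')^{-1}u'.$$
The $b_i$ lie in a finite subset of $\Gamma$ that does not depend on $m$, so $\delta_{1/m}b_i\to0$. Since $n/m\to1/j$, (L1) gives (\ref{split}).

Next, for $y\in\Omega_n$ we have $\|\delta_{1/j}y-\delta_{1/j}\pi(y)\|\le C/j^2$, with $C$ independent of $n$ and $j$. By (L2), all $*$-products of at most $j$ elements of these two forms lie in a compact set that is also independent of $n$ and $j$. The map $(u,y,v)\mapsto u*y*v$ is Lipschitz on compact sets. Replacing the $j$ factors one at a time, we obtain
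$$d_H\bigl(\Phi_j(\Omega_n),\Phi_j(\pi(\Omega_n))\bigr)\le C'/j.$$
Together with (\ref{split}), this gives $\limsup_md_H(\Omega_m,\Phi_j(\Pi))\le C'/j$ for every $j$. Hence $(\Omega_m)$ is a Cauchy sequence.
\end{proof}

\subsection{Proof of Theorem \ref{th-limit}}

\begin{proof}[The case $e\in A$]
Here $D(A)=D(G)=D$. If $G$ is finite, then $A^m=G$ for large $m$, so we assume that $G$ is infinite. Lemma \ref{lem-shape} and (L3) give
$$\limsup_m m^{-D}|A^m\cap\Gamma|\le\vol(\Omega).$$

For the reverse inequality, fix $\varepsilon>0$ and put $r=\lceil\varepsilon m\rceil$. By Corollary \ref{cor-pos} and (\ref{cosets}), there is $g\in\Gamma$ with $g\sy A^r\subset A^{Cr+q}$, where $C$ does not depend on $\varepsilon$ or $m$. Therefore
$$g\,(\sy A^r\cap\Gamma)(A^m\cap\Gamma)\subset A^{m+Cr+q}\cap\Gamma.$$
By Lemma \ref{lem-shape}, (L1) and (L2), the set $\Omega$ has an open neighborhood $\mathcal U$ with the following property for large $m$. If $\gamma\in\Gamma$ and $\delta_{1/m}\gamma\in\mathcal U$, and if $\delta_{1/m}\gamma'$ is a nearest point of $\Omega_m$, then $\gamma\gamma'^{-1}\in\sy A^r$. Thus $(\sy A^r\cap\Gamma)(A^m\cap\Gamma)$ contains $\Gamma\cap\delta_m\mathcal U$. By (L3) and monotonicity in $m$,
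$$\liminf_m m^{-D}|A^m\cap\Gamma|\ge(1+C\varepsilon)^{-D}\vol(\mathcal U)\ge(1+C\varepsilon)^{-D}\vol(\Omega).$$
The middle term is positive. Letting $\varepsilon\to0$, we see that $m^{-D}|A^m\cap\Gamma|\to\vol(\Omega)>0$.

For any coset $y\Gamma$, (\ref{cosets}) gives
$$|A^{m-q}\cap\Gamma|\le|A^m\cap y\Gamma|\le|A^{m+q}\cap\Gamma|.$$
Hence $|A^m|/m^D\to q\vol(\Omega)$.
\end{proof}

\begin{proof}[The general case]
The group $\widehat G=\langle\widehat A\rangle$ projects onto $G$. This projection is injective exactly when $\widehat G$ is the graph of a homomorphism $G\to\mathbb Z$ equal to $1$ on $A$. Otherwise $\widehat G$ has finite index in $G\times\mathbb Z$. In both cases $D(\widehat G)=D(A)+1$. By the first case,
$$U_m:=\sum_{j=0}^m|A^j|\sim c\,m^{D(A)+1},\qquad c>0.$$
For $h=\lfloor\varepsilon m\rfloor$, monotonicity gives
$$(U_m-U_{m-h})/h\le|A^m|\le(U_{m+h}-U_m)/h.$$
Letting $m\to\infty$ and then $\varepsilon\to0$, we obtain $|A^m|\sim c(D(A)+1)m^{D(A)}$.
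\end{proof}

\section{Proofs regarding positive words}

It remains to prove Theorem \ref{th-pos}. Its conclusion passes to homomorphic images with the same constant. We may therefore work in the free nilpotent group $N$ of class $\ell$ on $s_1,\dots,s_p$. All constants in this section depend only on $p$, $\ell$ and $\mathfrak w$. Note that $Q(r)$ is symmetric, that $Q(r)^2\subset Q(Cr)$, and that $P(r)^2\subset P(Cr)$.

\subsection{The weighted filtration}

The letters $s_i^{\pm1}$ are formal commutators of weight $w_i$. The bracket of two formal commutators has the sum of their weights. Let $\bar w_1<\bar w_2<\cdots$ be the possible weights, and let $N_j$ be the subgroup generated by the commutators of weight at least $\bar w_j$. We use three facts from \cite[Proposition 1.5 and Section 6.2]{SZ}.

\begin{itemize}
\item[(W1)] $N_1=N$, $[N,N_j]\subset N_{j+1}$, and $N_j=\{e\}$ for large $j$.
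\item[(W2)] Let $c$ be a commutator of weight $\bar w_j$ whose letters, listed with multiplicity, are $s_{i_1}^{\pm1},\dots,s_{i_b}^{\pm1}$. The endomorphism $s_i\mapsto s_i^{t_i}$ sends $c$ to $c^{t_{i_1}\cdots t_{i_b}}$ modulo $N_{j+1}$.
\item[(W3)] Each $z\in N_j\cap Q(r)$ is congruent modulo $N_{j+1}$ to a product $\prod_cc^{x_c}$ with $|x_c|\le Cr^{\bar w_j}$. The product is over the finitely many commutators of weight $\bar w_j$.
\end{itemize}

We also need a classical observation. Let $N^+$ be the monoid generated by $s_1,\dots,s_p$.

\begin{lem}\label{lem-Ore}
Every element of $N$ has the form $v^{-1}u$ with $u,v\in N^+$.
\end{lem}

\begin{proof}
Let $x,y\in N^+$. Since $N$ has polynomial growth, two distinct positive words of the same length in $x,y$ have the same value. Cancelling their longest common suffix gives $ux=vy$ with $u,v\in N^+$. So $xy^{-1}=u^{-1}v$. It follows that $(N^+)^{-1}N^+$ is a subgroup, and it contains the generators.
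\end{proof}

\subsection{A common denominator for one layer}

\begin{lem}\label{lem-layer}
For each $j$ and each $r\ge1$, there is $h\in N$ such that
$$h\,(N_j\cap Q(r))\subset P(Cr)N_{j+1}.$$
\end{lem}

\begin{proof}
All congruences are modulo $N_{j+1}$. By (W1), the image of $N_j$ is central in this quotient.

Fix a commutator $c$ of weight $\bar w_j$, with letters as in (W2). By Lemma \ref{lem-Ore}, there are fixed positive words $u,v$ with $u=vc$. For an integer $t\ge0$, let $\theta_t$ be the endomorphism $s_i\mapsto s_i^{\lfloor2^{tw_i}\rfloor}$. It preserves positivity. By (W2),
$$\theta_t(u)\equiv\theta_t(v)\,c^{n_t},\qquad n_t=\prod_{a=1}^b\lfloor2^{tw_{i_a}}\rfloor.$$
We have $n_0=1$ and $2^{-b}2^{t\bar w_j}\le n_t\le2^{t\bar w_j}$. So there is an integer $L$ such that $n_{t+1}\le Ln_t$ for all $t$.

Let $R=\lceil Cr^{\bar w_j}\rceil$, with $C$ as in (W3). Let $J$ be the least integer with $n_J>2R$. Then $2^J\le C_1r$. By successive Euclidean divisions, every integer $x\in[-R,R]$ satisfies
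$$x+R=\sum_{t=0}^{J-1}d_tn_t\qquad\mbox{for some integers }0\le d_t\le L.$$
Consider the positive word
$$\omega_x=\prod_{t=0}^{J-1}\theta_t(u)^{d_t}\theta_t(v)^{L-d_t}.$$
The letter $s_i$ occurs in it at most $C_2\sum_{t<J}2^{tw_i}\le C_3r^{w_i}$ times. Hence $\omega_x\in P(C_4r)$. By centrality,
$$\omega_x\equiv h_c\,c^x,\qquad h_c=\Bigl(\prod_{t=0}^{J-1}\theta_t(v)^L\Bigr)c^R,$$
and $h_c$ does not depend on $x$.

Put $h=\prod_ch_c$, in a fixed order. If $z\equiv\prod_cc^{x_c}$ is as in (W3), then $hz\equiv\prod_c(h_cc^{x_c})$. This is congruent to a product of a fixed number of elements of $P(C_4r)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th-pos}}

We show by induction on $j$ that, for each $r\ge1$, there is $g\in N$ with
$$gQ(r)\subset P(C_jr)N_j.$$
This is trivial for $j=1$. By (W1), it is the theorem when $j$ is large.

Assume that it holds for $j$. Since $e\in Q(r)$ and $N_j$ is normal, we may take $g\in P(C_jr)$. For $y\in Q(r)$, write $gy=uz$ with $u\in P(C_jr)$ and $z\in N_j$. Then $z=u^{-1}gy\in N_j\cap Q(C'r)$. Let $h$ be given by Lemma \ref{lem-layer} for the radius $C'r$. It does not depend on $y$. Modulo $N_{j+1}$, we have
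$$hgy=huz\equiv(hz)u\in P(C''r)P(C_jr)N_{j+1}.$$
Hence $hgQ(r)\subset P(C_{j+1}r)N_{j+1}$, which completes the induction.\qed

\end{document}
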